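\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\maxwell}{\mathsf{M}}
\DeclareMathOperator{\rig}{rig}

\title{Rigidity of complements of graphs of maximum degree two:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $n$-vertex graph needs $dn-\binom{d+1}{2}$ edges to be generically rigid in dimension $d<n$.
Haslegrave, Michaeli and Nixon showed that this many edges suffice when the complement is a disjoint union of paths and of cycles of length at least five.
We give a short proof by elementary linear algebra.
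It applies equally to cycles of length three and four, and so removes the restriction on cycle lengths, as those authors expected to be possible.
\end{abstract}

\section{Introduction}

A \defn{framework} $(G,p)$ in $\R^d$ is a finite simple graph $G=(V,E)$ whose vertices have been placed by a map $p:V\to\R^d$.
It is \defn{rigid} if a continuous motion of the vertices that keeps the edge lengths fixed must keep all distances fixed,
and it is \defn{generic} if the coordinates of $p$ satisfy no nonzero rational polynomial.
By a theorem of Asimow and Roth~\cite{AR78}, either all generic frameworks of $G$ in $\R^d$ are rigid or none is.
In the first case $G$ is called \defn{$d$-rigid}; by convention this always holds for $d=0$.

If $G$ has $n>d$ vertices and is $d$-rigid, then it satisfies Maxwell's count
\begin{equation}\label{eq:maxwell}
  |E|\geq dn-\binom{d+1}{2}.
\end{equation}
Following~\cite{HMN26}, we write $\rig(G)$ for the greatest $d\in\{0,\ldots,n-1\}$ such that $G$ is $d$-rigid,
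and $\maxwell(G)$ for the greatest $d$ in that range satisfying~\eqref{eq:maxwell}.
Then $\rig(G)\leq\maxwell(G)$, and graphs attaining equality are called \defn{Maxwell-sharp}.

Very dense regular graphs are expected to have this property.
Lew conjectured it for a complete graph minus a perfect matching (see \cite[Conjecture~1.1]{HMN26}),
and a minimum-degree conjecture of Krivelevich, Lew and Michaeli~\cite{KLM26} would give it for all regular graphs of degree at least $(3n-6)/4$.
Haslegrave, Michaeli and Nixon \cite[Theorem~1.4]{HMN26} settled Lew's conjecture by proving that a graph with $n\geq4$ vertices and minimum degree at least $n-3$ is Maxwell-sharp,
provided that neither $C_3$ nor $C_4$ is a component of its complement.
They suggested that the proviso is unnecessary.
We give a short proof of their theorem which also confirms this.

\begin{theorem}\label{thm:main}
  Every $n$-vertex graph $G$ with $\delta(G)\geq n-3$ is Maxwell-sharp.
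\end{theorem}

The proof in~\cite{HMN26} builds $G$ one vertex at a time.
It rests on two theorems of Hewetson, Jackson, Nixon and Smith about cones with missing edges (see \cite[Theorems~2.5 and~2.7]{HMN26}),
extends them by an analysis of circuits in the rigidity matroid,
and then runs separate inductions for cycles, paths and disjoint unions.

We work with the complement $\overline G$ instead.
Put $t=n-1-d$.
Then~\eqref{eq:maxwell} says that $\overline G$ has at most $\binom{t+1}{2}$ edges, which is the dimension of the space of quadratic forms in $t$ variables.
Rigidity follows if we can label the vertices by linear forms in $t$ variables so that the products along the edges of $\overline G$ are linearly independent.
We find such labels by a single induction on $t$, in which the $t$-th variable accounts for $t$ greedily chosen edges.

The two algebraic ideas come from earlier work.
The passage to the complement is one direction of the duality between rigidity matroids and symmetric tensor matroids,
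due to Brakensiek, Dhar, Gao, Gopi and Larson~\cite{BDGGL24}.
The way we add a variable is a special case of an operation of Jackson and Tanigawa \cite[Section~3.1]{JT25},
who used it to characterise independence for $t\leq5$.
We prove what we need of each directly, in a few lines.
The new ingredient is Lemma~\ref{lem:greedy}, a count showing that for maximum degree two this one operation is available for every $t$.
The only result quoted in the proof of Theorem~\ref{thm:main} is the standard infinitesimal test for rigidity.

The same labelling criterion, combined with a colouring theorem of McDiarmid and Luo~\cite{ML91}, gives a bound for larger degrees.

\begin{corollary}\label{cor:bounded}
  If $G$ has $n$ vertices and $\overline G$ has maximum degree $\Delta\geq1$, then
  \[
    \rig(G)\geq n-1-2\Delta\sqrt{n-1}.
  \]
\end{corollary}

This strengthens the bound $n/2+n/(\Delta+1)-O(\sqrt n+\Delta^2)$ obtained for $\Delta\geq2$ in \cite[Corollary~1.6]{HMN26}.
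It also shows that $\rig(G)=(1-o(1))n$ when $\Delta=o(\sqrt n)$.
That conclusion is conjectured for all $\Delta=o(n)$ in \cite[Conjecture~1.7]{HMN26}, and we do not reach the full range.

\medskip

Section~\ref{sec:prelim} contains the two algebraic lemmas.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:two}, and Corollary~\ref{cor:bounded} in Section~\ref{sec:bounded}.

\section{Rigidity preliminaries}\label{sec:prelim}

An \defn{infinitesimal motion} of a framework $(G,p)$ in $\R^d$ is a map $q:V\to\R^d$ such that
\[
  (p(u)-p(v))\cdot(q(u)-q(v))=0\qquad\text{for all }uv\in E.
\]
If $p(V)$ affinely spans $\R^d$, then $(G,p)$ is \defn{infinitesimally rigid} when each of its infinitesimal motions satisfies this equation for all pairs $u,v\in V$.
One such framework, generic or not, certifies generic rigidity.

\begin{theorem}[Asimow and Roth~\cite{AR78,AR79}]\label{thm:AR}
  If $(G,p)$ is infinitesimally rigid for some $p$ whose image affinely spans $\R^d$, then $G$ is $d$-rigid.
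\end{theorem}

\subsection{Passing to the complement}

Let $t\geq0$.
A graph $F$ is \defn{$\cS_t$-independent} if there are real linear forms $\ell_v$ in $t$ variables, one for each $v\in V(F)$,
such that the quadratic forms $\ell_u\ell_v$, for $uv\in E(F)$, are linearly independent.
This is independence in the symmetric tensor matroid of~\cite{JT25}, and it is inherited by subgraphs.
Linear independence survives small perturbations, so we may always take the forms $\ell_v$ to be in \defn{general position},
meaning that any $t$ or fewer of them are linearly independent.

The next lemma is part of the duality of~\cite{BDGGL24}, as stated in \cite[Theorem~1.1]{JT25}.
The placement used in the proof is the classical Gale transform.

\begin{lemma}\label{lem:dual}
  Let $d\geq1$ and $t\geq0$, and let $G=(V,E)$ have $d+t+1$ vertices.
  If $\overline G$ is $\cS_t$-independent, then $G$ is $d$-rigid.
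\end{lemma}

\begin{proof}
  Take forms $\ell_v$ in general position witnessing the independence of $\overline G$.
  Their space of linear relations,
  \[
    L=\Bigl\{c\in\R^V:\sum_{v}c_v\ell_v=0\Bigr\},
  \]
  has dimension $|V|-t=d+1$.
  As $|V|>t$, each $\ell_v$ lies in the span of the other forms, so no coordinate vanishes identically on $L$.
  Hence some $c\in L$ has no zero entry.
  Replacing each $\ell_v$ by $c_v\ell_v$, we may assume that $L$ contains the all-ones vector.
  Extend this vector to a basis of $L$, and use the other $d$ basis vectors as the coordinates of a map $p:V\to\R^d$.
  Then $p(V)$ affinely spans $\R^d$, and
  \begin{equation}\label{eq:gale}
    \sum_v\ell_v=0,\qquad\sum_v\ell_v\,p(v)=0.
  \end{equation}

  Let $q$ be an infinitesimal motion of $(G,p)$, and put $m_{uv}=(p(u)-p(v))\cdot(q(u)-q(v))$.
  Expanding and using~\eqref{eq:gale}, we get
  \[
    \frac12\sum_{u,v\in V}m_{uv}\ell_u\ell_v
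    =\Bigl(\sum_u\ell_u\Bigr)\Bigl(\sum_v\ell_v\,p(v)\cdot q(v)\Bigr)
     -\Bigl(\sum_u\ell_u\,p(u)\Bigr)\cdot\Bigl(\sum_v\ell_v\,q(v)\Bigr)=0.
  \]
  Since $m_{uv}=0$ when $u=v$ or $uv\in E$, the left side equals $\sum_{uv\in E(\overline G)}m_{uv}\ell_u\ell_v$.
  These products are independent, so every $m_{uv}$ is zero, and Theorem~\ref{thm:AR} applies.
\end{proof}

\subsection{Adding a variable}

We regard an edge as a set of two vertices.
Call a set of vertices of $F$ \defn{scattered} if its members are pairwise at distance at least three.
For $t\geq1$, a \defn{$t$-reduction} of $F$ consists of a scattered set $B$ and an edge $e$ such that
\begin{enumerate}[(i)]
  \item $e$ is the only edge with both ends in $B\cup e$; and
  \item exactly $t-1$ edges other than $e$ meet $B$.
\end{enumerate}
The edge $e$ may or may not meet $B$.
The \defn{reduced graph} is the spanning subgraph of $F$ obtained by deleting $e$ and all edges meeting $B$.
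It has $t$ fewer edges than $F$.

\begin{lemma}[cf.\ {\cite[Section~3.1]{JT25}}]\label{lem:step}
  Let $(B,e)$ be a $t$-reduction of $F$, with reduced graph $F'$.
  If $F'$ is $\cS_{t-1}$-independent, then $F$ is $\cS_t$-independent.
\end{lemma}

\begin{proof}
  Take forms $h_v$ in $t-1$ variables, in general position, witnessing the independence of $F'$.
  Let $x$ be a new variable, and put
  \[
    \ell_v=
    \begin{cases}
      x&\text{if }v\in B,\\
      h_v+x&\text{if }v\in e\sm B,\\
      h_v&\text{otherwise.}
    \end{cases}
  \]
  Suppose that $\sum_{uv\in E(F)}c_{uv}\ell_u\ell_v=0$.
  By (i), the coefficient of $x^2$ is $c_e$, so $c_e=0$.
  Setting $x=0$ now gives $\sum_{uv\in E(F')}c_{uv}h_uh_v=0$, so $c$ vanishes on $E(F')$.
  By (i) and (ii), there remain $t-1$ edges $bu$, each with $b\in B$ and $u\notin B\cup e$, and the relation reads $x\sum c_{bu}h_u=0$.
  The $t-1$ vertices $u$ are distinct because $B$ is scattered.
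  By general position, these last coefficients vanish too.
\end{proof}

\section{Complements of graphs of maximum degree two}\label{sec:two}

We first show that a reduction can be found greedily. The theorem then follows by induction.

\begin{lemma}\label{lem:greedy}
  For $t\geq1$, every graph $F$ with maximum degree at most two and exactly $\binom{t+1}{2}$ edges has a $t$-reduction.
\end{lemma}

\begin{proof}
  For a scattered set $S$, let $w(S)=\sum_{b\in S}\deg(b)$ be the number of edges meeting $S$.
  Start with a maximal scattered set $S$, so that every vertex is within distance two of some $b\in S$.
  At most $2\deg(b)$ vertices other than $b$ are within distance two of $b$,
  so their degrees, together with that of $b$, sum to at most $5\deg(b)$.
  Therefore
  \[
    5w(S)\geq2|E(F)|=t(t+1)=5(t-1)+(t-2)^2+1>5(t-1),
  \]
  and $w(S)\geq t$.

  Now shrink $S$ until it is minimal subject to $w(S)\geq t$, and pick $b\in S$.
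  Then $w(S-b)\leq t-1$, so $b$ lies in some edge $e$.
  As $S$ is scattered, $e$ does not meet $S-b$ and is the only edge with both ends in $S\cup e$.
  If $w(S)=t$, then $(S,e)$ is a $t$-reduction.
  Otherwise $\deg(b)\leq2$ forces $w(S-b)=t-1$, and $(S-b,e)$ is a $t$-reduction.
\end{proof}

\begin{theorem}\label{thm:independent}
  For $t\geq0$, every graph $F$ with maximum degree at most two and at most $\binom{t+1}{2}$ edges is $\cS_t$-independent.
\end{theorem}

\begin{proof}
  For $t=0$ there are no edges, so let $t\geq1$.
  By adding disjoint copies of $K_2$, we may assume that $F$ has exactly $\binom{t+1}{2}$ edges.
  Lemma~\ref{lem:greedy} gives a $t$-reduction.
  The reduced graph has $\binom{t+1}{2}-t=\binom t2$ edges, so it is $\cS_{t-1}$-independent by induction on $t$.
  Now apply Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We must show that $G$ is $d$-rigid for $d=\maxwell(G)$, and we may assume $d\geq1$.
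  Put $t=n-1-d$.
  By~\eqref{eq:maxwell},
  \[
    |E(\overline G)|\leq\binom n2-dn+\binom{d+1}{2}=\binom{t+1}{2}.
  \]
  Since $\overline G$ has maximum degree at most two, it is $\cS_t$-independent by Theorem~\ref{thm:independent}.
  Hence $G$ is $d$-rigid by Lemma~\ref{lem:dual}.
\end{proof}

\section{Complements of bounded-degree graphs}\label{sec:bounded}

A proper vertex colouring is \defn{harmonious} if no two edges receive the same unordered pair of colours.

\begin{theorem}[McDiarmid and Luo~\cite{ML91}]\label{thm:harmonious}
  Every $n$-vertex graph of maximum degree $\Delta\geq1$ has a harmonious colouring with at most $2\Delta\sqrt{n-1}$ colours.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
  Colour $\overline G$ harmoniously with $t\leq2\Delta\sqrt{n-1}$ colours, and label each vertex of colour $i$ by the variable $x_i$.
  Distinct edges give distinct monomials, so $\overline G$ is $\cS_t$-independent.
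  Thus $\rig(G)\geq n-1-t$: this follows from Lemma~\ref{lem:dual} if $n-1-t\geq1$, and is trivial otherwise.
\end{proof}

\end{document}
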